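\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Proof}{\medskip\noindent{\it Proof --- \ }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\zp}{\zeta_{\mathfrak p}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

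\begin{center}
{\LARGE\bf Contour deformations and dynamical asymptotics\\[1mm] in all excitation sectors of the massless XXZ chain}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kozlowski derived the long-distance and large-time asymptotics of the two-point functions of the massless XXZ chain from a form factor series. His derivation rests on a conjecture, which he proved for two and three magnons: the contributions of infinite rapidities cancel between particles and bound states. I prove this conjecture for any number of magnons and extend it to every anisotropy $-1<\Delta<1$. The cancellation holds because the Takahashi--Suzuki strings are the discontinuities of a first-passage time for a rotation of the circle. I also prove that no bound state is faster than the fastest particle or hole, and find the optimal field-independent bound on this velocity. As a consequence, the asymptotics of each sector of the series follow with no assumption on the number or the order of the saddle-points. The series itself, and the summation over its sectors, remain unproved inputs for the application to correlation functions.
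\end{abstract}

\tableofcontents

\section{Introduction}

The static correlation functions of a gapless spin chain are expected to decay with the exponents of a Luttinger liquid \cite{LP,Hal}. Dynamical ones also feel the massive part of the spectrum, whose effect is predicted by the non-linear Luttinger liquid \cite{ISG}. In models equivalent to free fermions such predictions can be tested on Fredholm determinants, see \cite{GKMW} for a recent instance. For interacting integrable models one may instead start from a form factor expansion \cite{KKMST}. In the XXZ chain this expansion involves bound states, or strings, on top of particles and holes. Kozlowski computed their form factors \cite{K17} and built from them a series of multiple integrals for the zero temperature two-point functions \cite{K18}. He then extracted from this series the singularities of the response functions \cite{K21} and the asymptotics in space and time \cite{K19}.

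The main obstacle in \cite{K19} is that the integration contours run to infinity, where the oscillating phase stays bounded. A single integral can thus receive power-law contributions from there, which would spoil the universal behaviour. These should cancel when one sums over all the ways of grouping $n$ magnons into strings. The cancellation is proved in \cite{K19} for $n=2,3$ and $\Delta=\cos\zeta$ with $\zeta/\pi$ irrational. For general $n$ it is Conjectures 4.3 and 4.4 of that work, and I know of no later progress on them. The analysis of \cite{K19} also assumes that the string velocities are bounded uniformly in the string length, and it relies on numerics for the monotonicity of the dressed momenta in part of the range of $\zeta$.

This paper removes these hypotheses. Theorem \ref{thm:contours} proves both conjectures, and gives a version with absolutely convergent integrals which holds for all $\zeta$. Theorem \ref{thm:velocities} proves the monotonicity and the bound on the velocities, and identifies the border of the conformal regime. Theorem \ref{thm:asymptotics} gives the asymptotics of every sector. It allows for degenerate saddle-points and for the rays on which a saddle-point escapes to infinity, neither of which is treated in \cite{K19}. These three theorems concern the dressed functions and a class of model integrals. Their application to the correlator is conditional on the series of \cite{K18}, as I explain in Subsection \ref{ss:correlator}.

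Several ingredients have a history. The generation of strings by residues of contour integrals is familiar from Plancherel formulae for the Bethe Ansatz \cite{HO,BCPS}; the case of the infinite XXZ chain is discussed in \cite{BG}. The link between string lengths and continued fractions is due to Takahashi and Suzuki \cite{TS}, and the return times of a rotation are classical \cite{Sla}. The element $1-L$ used below is an analogue of the ladder factor in the Wiener--Hopf factorisation of a random walk \cite{Spi,Bax}, and Proposition \ref{prop:gauge} is an elementary analogue of the gauge invariance of the determinant of a Cauchy--Riemann operator \cite{Qui}. The new point is the identity \eqref{key}, which ties these ingredients together.

Section \ref{s:results} introduces the integrals and states the results. Section \ref{s:prelim} describes the strings as first passages and builds the factorisations from which the new contours are read off. Section \ref{s:deform} carries out the contour deformation, and Section \ref{s:descent} the steepest descent analysis. Section \ref{s:conclusion} lists what remains open. The appendix deals with the dressed functions and with the existence conditions of strings.

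\section{The form factor integrals and the main results}\label{s:results}

\subsection{The XXZ chain and its excitations}

Consider the Hamiltonian
\[
\mathsf H=J\sum_a\big\{\sigma^x_a\sigma^x_{a+1}+\sigma^y_a\sigma^y_{a+1}+\cos(\zeta)\,\sigma^z_a\sigma^z_{a+1}\big\}-\frac h2\sum_a\sigma^z_a
\]
with $J>0$, $0<\zeta<\pi$ and $0<h<8J\cos^2(\zeta/2)$. The field fixes the Fermi zone $[-q,q]$. I write $\zp=\min(\zeta,\pi-\zeta)$ and
\[
K(\lambda|\eta)=\frac{\sin 2\eta}{\pi(\cosh2\lambda-\cos2\eta)},\qquad\text{with } K(\cdot|\eta)=0\text{ if }\sin2\eta=0 .
\]
Let $p_r$ and $\varepsilon_r$ be the dressed momentum and energy of an $r$-string \cite[App.~A.1]{K19}. For real $a,b$ the combination $\psi_r=ap_r'+b\varepsilon_r'$ is determined by
\begin{equation}\label{dressed}
\psi_r(\lambda)=g\big(\lambda\big|\tfrac{r\zeta}2\big)-\int_{-q}^q\Big[K\big(\lambda-\mu\big|\tfrac{(r+1)\zeta}2\big)+K\big(\lambda-\mu\big|\tfrac{(r-1)\zeta}2\big)\Big]\psi_1(\mu)\,\dd\mu ,
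\end{equation}
where $g(\lambda|\eta)=2\pi(a-2bJ\sin\zeta\,\partial_\lambda)K(\lambda|\eta)$. For $r=1$ this is a uniquely solvable integral equation \cite{DGK}. The function $p_r'$ is even and $\varepsilon_r'$ is odd. The velocities are
\[
\vv_r=\varepsilon_r'/p_r',\qquad \vv_F=\vv_1(q),\qquad \vv_\infty=\lim_{\lambda\to+\infty}\vv_1(\lambda).
\]

I call \emph{line} a pair $\ell=(r,\sigma)$, with $r\ge1$ and $\sigma\in\{0,1\}$, such that $\sin r\zeta\neq0$ and the Takahashi--Suzuki conditions hold:
\begin{equation}\label{TS}
(-1)^\sigma\sin(k\zeta)\sin\big((r-k)\zeta\big)>0\qquad\text{for }0<k<r .
\end{equation}
It stands for $\R+\ii\sigma\pi/2$ with the orientation $\varrho_\ell=(-1)^\sigma\sgn\sin r\zeta$. There are two lines of length $1$ and at most one of each length $r\ge2$. The set of lengths is denoted by $\NN$. For $\zeta<\pi/2$, \cite{K19} uses conditions of a different form; Lemma \ref{lem:TS} shows that they are equivalent to \eqref{TS}.

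Distance and time go to infinity along a ray: $(m,t)=M(\hat m,\hat t)$ with $M\to+\infty$. Set $\vv=\hat m/\hat t\in\R\cup\{\infty\}$ and $u_r=\hat m\,p_r-\hat t\,\varepsilon_r$, which is real on the lines. The choice $\hat m=1$ is that of \cite{K19}. \emph{I assume throughout that $\vv\ne\pm\vv_F$.}

For $r\ge2$ in $\NN$, the contour $\CC_r$ is the line of length $r$. The particle contour $\CC_1$ consists of the two lines of length $1$ with $[-q,q]$ removed, and the hole contour is $\CC_h=[-q,q]$. The last two are regularised at $\pm q$ by a small parameter $\delta>0$. In the local coordinate $z=u_1-u_1(\pm q)$ they leave the real axis along a quarter circle, and end at $z=\ii\delta$ and $z=-\ii\delta$ respectively. Let $\UU_r$ and $\UU_h$ be neighbourhoods of small fixed width of these contours. Near $\pm q$, I take instead for $\UU_1$ and $\UU_h$ two opposite sectors, slightly wider than the quadrants containing the contours, with the disc $|z|\le\delta/2$ removed.

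\subsection{The model integrals}

A \emph{string} is a pair $\xi=(r,\nu)$ with $\nu\in\mathbb C/\ii\pi\Z$. Its constituents are the $r$ points $\nu+\ii\zeta(k-\frac{r+1}2)$, $1\le k\le r$. Its \emph{tail} and \emph{head} are $\xi^-=\nu-\ii r\zeta/2$ and $\xi^+=\nu+\ii r\zeta/2$. If the head of $\xi$ is the tail of $\xi'$, I say that $\xi'$ \emph{follows} $\xi$; their constituents then form a single string $\xi\circ\xi'$, their \emph{fusion}. The determinant
\[
D(\xi_1,\dots,\xi_k)=\det_k\Big[\frac{\ii}{\sinh(\xi_a^+-\xi_b^-)}\Big]
\]
is symmetric, and $\ii\pi$-periodic in each rapidity. If $(r_0+r_1)\zeta\notin\pi\Z$, a cofactor expansion gives its residues in $\nu_0$:
\begin{equation}\label{fusion}
\ii\Res_{\xi_0^+=\xi_1^-}D(\xi_0,\xi_1,\dots)=D(\xi_0\circ\xi_1,\dots),\qquad
\ii\Res_{\xi_0^-=\xi_1^+}D(\xi_0,\xi_1,\dots)=-D(\xi_1\circ\xi_0,\dots).
\end{equation}

Fix $n\geq1$. An integrand $\JJ$ is a symmetric function of finite families of strings of total length $n$. Each string has its rapidity in $\UU_r$, or else has $|\Re\nu|>A_0$ and any length with $\sin r\zeta\ne0$. The only hypothesis is the following.

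\medskip\noindent
\textbf{(H)} \emph{There is $C>0$ such that, for every $B\ge A_0$, the following holds. Let the family split into strings $\boldsymbol\xi'$ with $\nu\in\UU_r$, $|\Re\nu|<B$, and strings $\boldsymbol\xi$ with $|\Re\nu|>B+1$. Then}
\[
\JJ(\boldsymbol\xi',\boldsymbol\xi)=D(\boldsymbol\xi)\,F(\boldsymbol\xi';\boldsymbol\lambda),\qquad |F|\le C\prod_{\text{all strings}}\ee^{-2|\Re\nu_a|},
\]
\emph{where $\boldsymbol\lambda$ lists the constituents of $\boldsymbol\xi$. The function $F$ is holomorphic, is symmetric and $\ii\pi$-periodic in $\boldsymbol\lambda$, and does not depend on how $\boldsymbol\lambda$ is grouped into strings.}

\medskip
Taking $\boldsymbol\xi$ empty shows that $\JJ$ is holomorphic and decays near the contours. A \emph{contour} is allowed to be a finite linear combination of oriented arcs. Given contours $\Gamma=(\Gamma_r)_{r\in\NN}$, set
\begin{equation}\label{model}
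\II[\Gamma]=\sum_{k\ge1}\frac1{k!}\sum_{\substack{r_1+\dots+r_k=n\\ r_a\in\NN}}\ \int_{\Gamma_{r_1}\times\dots\times\Gamma_{r_k}}\JJ(\xi_1,\dots,\xi_k)\prod_{a=1}^k\frac{\dd\nu_a}{2\pi}.
\end{equation}

The integrands of \cite[Sec.~4.1]{K19} are the iterated residues of
\[
\prod_{a\ne b}\frac{\sinh(\nu_a-\nu_b)}{\sinh(\nu_a-\nu_b-\ii\zeta)}\cdot\widetilde J(\nu_1,\dots,\nu_n),
\]
with $\widetilde J$ symmetric, periodic, exponentially decaying, and holomorphic at large $|\Re\nu_a|$ and near the constituents of the strings that are integrated. By Cauchy's determinant formula and \eqref{fusion}, these residues equal $\sin^n(\zeta)\,D\,\widetilde J$. For irrational $\zeta/\pi$ they satisfy (H). Indeed, $D(\boldsymbol\xi')$ is bounded near the contours, and Cauchy's formula shows that $D(\boldsymbol\xi',\boldsymbol\xi)/D(\boldsymbol\xi')D(\boldsymbol\xi)$ is a bounded product over the constituents of $\boldsymbol\xi$. Thus $\II[\CC]$ is the sum called $\II^{(n)}_{\rm tot}$ in \cite{K19}. For rational $\zeta/\pi$, the determinant may have double poles on the contours. Then (H) requires that they be cancelled, as they must be for the integrals to converge absolutely.

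\subsection{Main results}

A \emph{critical point} $\omega$ is a zero of $u_r'$ on $\CC_r$, or a zero of $u_1'$ on $\CC_h$. It has a length $r_\omega$, a phase $u_\omega$ and an orientation $\varrho_\omega$. These are $r$, $u_r$, $\varrho_\ell$ for a particle or a string, and $-1$, $-u_1$, $+1$ for a hole. Write
\[
u_\omega(\nu)=u_\omega(\omega)+b_\omega z^{j_\omega},\qquad j_\omega\ge2,\quad b_\omega\ne0,
\]
in a local coordinate $z=\nu-\omega+O((\nu-\omega)^2)$ which is real on the line. The steepest descent arc $\Lambda_\omega$ is a short piece of the oriented line around $\omega$, each half of which is rotated in the variable $z$ by $\pm\pi/2j_\omega$ so that $b_\omega z^{j_\omega}\in\ii\R_+$.

Let $\mathfrak s_\pm=\sgn(\hat m\mp\vv_\infty\hat t)$. Following \cite{K19}, let $\CC_{1;A}$ be the part of $\CC_1$ in $|\Re\nu|\le A$, closed by the vertical segments joining $\pm A$ to $\pm A+\ii\mathfrak s_\pm\pi/2$. The \emph{encased} integral over $k$ copies of $\CC_{1;A}$ is the limit as $\epsilon\to0^+$ of the integral over $\CC_{1;A+(k-1)\epsilon}\times\dots\times\CC_{1;A}$.

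\begin{theorem}\label{thm:contours}
Let $n\ge1$ and $\vv\neq\pm\vv_\infty$, and let $A$ be large enough. In each of the two cases below there are compact contours $\widetilde\CC_r$, $r\in\NN$, $r\le n$, such that
\[
\II[\CC]=\II[\widetilde\CC]\qquad\text{for every $\JJ$ satisfying {\rm(H)}.}
\]
\begin{enumerate}[\rm(a)]
\item For any $\zeta\in\,]0,\pi[$, each $\widetilde\CC_r$ is the sum of the arcs $\Lambda_\omega$ of the critical points on $\CC_r$ and of a compact contour on which $\inf\Im u_r>0$. All the integrals converge absolutely.
\item For irrational $\zeta/\pi$, one may instead take $\widetilde\CC_1=\CC_{1;A}$, with encased integrals, while the $\widetilde\CC_r$ with $r\ge2$ have the form described in {\rm(a)}.
\end{enumerate}
\end{theorem}

Part (b) is Conjectures 4.3 and 4.4 of \cite{K19}.

\begin{theorem}\label{thm:velocities}
Let $0<\zeta<\pi$ and $q>0$, and let $\vv_{\max}$ be the supremum of $|\vv_1|$ on $\R\cup(\R+\ii\pi/2)$. On every line $\ell=(r,\sigma)$ one has
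\[
\varrho_\ell\,p_r'>0\qquad\text{and}\qquad|\vv_r|\le\vv_{\max}\le
\begin{cases}2\pi J\sin(\zeta)/\zeta&\text{if }\zeta\le\pi/2,\\ 4J&\text{if }\zeta\ge\pi/2.\end{cases}
\]
The last bound is the best one that does not depend on $q$.
\end{theorem}

Hence there is no critical point at all for $|\vv|>\vv_{\max}$, and there is at least one for $|\vv|<\vv_{\max}$. The main formula of \cite[Sec.~2.3]{K19} is stated under a ``minimal structure property'', which requires $\vv_{\max}=\vv_\infty$. I show in Appendix \ref{app:velocities} that for $\zeta\ne\pi/2$ this fails for all $q$ outside a discrete set. So it matters that the next theorem makes no such assumption.

Fix $n_h\ge0$ and $0<\tau<1/2$, and take $\delta=M^{\tau-1}$. Let $\JJ_M(\boldsymbol\mu;\boldsymbol\xi)$ be symmetric and holomorphic in the hole rapidities $\boldsymbol\mu\in\UU_h^{n_h}$. Assume that it satisfies (H), with $A_0$ fixed and with $C$ replaced by
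\begin{equation}\label{HM}
C\,M^C\,\ee^{-M\Im\mathscr U},\qquad\text{where}\quad\mathscr U=\sum_a u_{r_a}(\nu_a)-\sum_b u_1(\mu_b).
\end{equation}
The corresponding \emph{sector} is
\[
\mathcal S(M)=\int_{\CC_h^{n_h}}\II[\CC]\;\frac{\dd^{n_h}\mu}{n_h!\,(2\pi)^{n_h}},
\]
where $\II[\CC]$ is just $\JJ_M(\boldsymbol\mu)$ if $n=0$. Let $\boldsymbol k=(k_\omega)$ distribute the $n_h$ holes, and strings of total length $n$, among the critical points. Denote by $\mathcal S_{\boldsymbol k}(M)$ the integral of $\JJ_M$ over $\prod_\omega\Lambda_\omega^{k_\omega}$, divided by $\prod_\omega k_\omega!(2\pi)^{k_\omega}$.

\begin{theorem}\label{thm:asymptotics}
Let $0<\zeta<\pi$, and let $n_h$ and $n$ be arbitrary.
\begin{enumerate}[\rm(i)]
\item If $\vv\ne\pm\vv_\infty$, then $\mathcal S(M)=\sum_{\boldsymbol k}\mathcal S_{\boldsymbol k}(M)+O(M^{-\infty})$, the sum being finite.
\item Suppose that, uniformly on $\prod_\omega\Lambda_\omega^{k_\omega}$,
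\begin{equation}\label{local}
\JJ_M=\frac{\mathcal G\;\ee^{\ii M\mathscr U}\,\big(1+O(M^{2\tau-1})\big)}{\prod_{\upsilon=\pm}[-\ii(\upsilon m-\vv_Ft)]^{\vartheta_\upsilon^2}}\ \prod_\omega\prod_{a<b}^{k_\omega}\big(\nu^{(\omega)}_a-\nu^{(\omega)}_b\big)^2 ,
\end{equation}
with $\mathcal G$ and $\vartheta_\pm$ holomorphic and independent of $M$. Then, with $\mathcal G$, $\vartheta_\pm$ and $\mathscr U$ evaluated at the critical points and with $j=\max j_\omega$,
\begin{equation}\label{leading}
\mathcal S_{\boldsymbol k}(M)=\frac{\ee^{\ii M\mathscr U}\,\prod_\omega M^{-k_\omega^2/j_\omega}}{\prod_{\upsilon=\pm}[-\ii(\upsilon m-\vv_Ft)]^{\vartheta_\upsilon^2}}\Big\{\mathcal G\prod_\omega C_\omega(k_\omega)+O\big(M^{2\tau-1}+M^{-1/j}\ln M\big)\Big\}.
\end{equation}
The constants are Hankel determinants, the integrals running along the rotated real axis:
\[
C_\omega(k)=\varrho_\omega^k\,\det\Big[\int z^{a+b}\,\ee^{\ii b_\omega z^{j_\omega}}\frac{\dd z}{2\pi}\Big]_{a,b=0}^{k-1}.
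\]
If all $j_\omega=2$, the error $M^{-1/j}\ln M$ is absent and, in terms of the Barnes function,
\[
C_\omega(k)=\varrho_\omega^k\,G(1+k)\,(2\pi)^{-k/2}\big(\ii/u_\omega''(\omega)\big)^{k^2/2}.
\]
\item Let $\vv=\pm\vv_\infty$ and let $\zeta/\pi$ be irrational. With $w=\ee^{\mp2\nu}$, one has
\[
u_r=\mathrm{const}+b_\infty\sin(j_\infty r\zeta)\,w^{j_\infty}+O(w^{j_\infty+1}),\qquad j_\infty\ge2,\quad b_\infty\neq0 .
\]
Then {\rm(i)} and \eqref{leading} hold with $w=0$ as a further critical point, under the following conventions. Its arcs are half-lines, slightly shifted so that $\Im u_r>0$. Its occupation number $k$ is the total length of the strings $\boldsymbol\xi$ on them, and one sums over their groupings as in \eqref{model}. Its factor in \eqref{local} is $D(\boldsymbol\xi)\prod_a w_a^{r_a}$, while $\mathcal G,\vartheta_\pm,\mathscr U$ depend on $\boldsymbol\xi$ as symmetric holomorphic functions of the $\ee^{\mp2\lambda}$, $\lambda$ a constituent. Its factor in \eqref{leading} is $M^{-k/j_\infty}C_\infty(k)$, where $C_\infty(k)$ is the integral \eqref{model}, with $n=k$, of
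\[
D(\boldsymbol\xi)\prod_a w_a^{r_a}\exp\big[\ii b_\infty\sin(j_\infty r_a\zeta)\,w_a^{j_\infty}\big]
\]
over the entire shifted lines.
\end{enumerate}
\end{theorem}

\subsection{Application to the two-point functions}\label{ss:correlator}

In \cite[Sec.~3.2]{K19} the form factor series is arranged as a sum of sectors $\mathcal S(M)$. The integrand of a sector is a sum over the Umklapp deficiencies $d_\pm\in\Z$ at fixed $d_++d_-$. Each term carries the phase $\ee^{\ii mp_F(d_+-d_-)}$, with $p_F=p_1(q)$, times an expression of the form \eqref{local}. There $\mathcal G$ is the regular part of the form factor density and $\vartheta_\pm$ is given by the shift function.

Grant this series, the properties (H) and \eqref{HM} of its integrands, and the term-by-term treatment of its sums, as is done in \cite{K19}. Then, for $\vv\ne\pm\vv_\infty$, Theorem \ref{thm:asymptotics} gives the leading term of each harmonic:
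\begin{equation}\label{correlator}
\big\langle(\sigma^\gamma_1(t))^\dagger\sigma^\gamma_{m+1}\big\rangle\sim(-1)^{m\mathsf s_\gamma}\sum_{d_\pm,\boldsymbol k}\frac{\mathcal G\ \ee^{\ii mp_F(d_+-d_-)}}{\prod_{\upsilon=\pm}[-\ii(\upsilon m-\vv_Ft)]^{\vartheta_\upsilon^2}}\prod_\omega\frac{C_\omega(k_\omega)\,\ee^{\ii Mk_\omega u_\omega(\omega)}}{M^{k_\omega^2/j_\omega}} .
\end{equation}
Here $\mathsf s_z=0$, $\mathsf s_\pm=\mp1$, and the sum is restricted by $d_++d_-+\sum_\omega r_\omega k_\omega=\mathsf s_\gamma$. For simple saddle-points this is the expansion of \cite[Sec.~5.4]{K19}, now free of the conjecture. By Theorem \ref{thm:velocities}, only the conformal terms $\boldsymbol k=0$ occur when $|\vv|>\vv_{\max}$, in particular at equal times.

\section{Preliminaries to the contour deformation}\label{s:prelim}

In Sections \ref{s:prelim} and \ref{s:deform}, cases (a) and (b) are those of Theorem \ref{thm:contours}, and all strings have length at most $n$.

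\subsection{The oscillating phase and a first deformation}\label{ss:first}

By Lemma \ref{lem:expansion}, for $\pm\Re\nu>q$,
\begin{equation}\label{expansion}
u_r'(\nu)=\sum_{j\ge1}c_j^\pm\sin(jr\zeta)\,\ee^{\mp2j\nu},\qquad \sgn c_1^\pm=\mathfrak s_\pm ,
\end{equation}
with real coefficients $c_j^\pm=O(j\ee^{2jq})$ that do not depend on $r$. Integrate and use $|\sin jx|\le j|\sin x|$. For $\mathfrak s_\pm\ne0$ and $\pm\Re\nu$ large, this gives
\begin{equation}\label{sign}
\sgn\Im u_r(\nu)=\mathfrak s_\pm\,\sgn\big[\sin(r\zeta)\sin(2\Im\nu)\big].
\end{equation}
In particular there are finitely many critical points. I enlarge $A_0$, which (H) allows, so that \eqref{sign} holds and no critical point occurs for $|\Re\nu|\ge A_0-2$. I take $A>A_0+2n+5$.

Push each $\CC_r$ slightly upwards where $u_r'>0$ and downwards where $u_r'<0$. Near a critical point, let it become $\Lambda_\omega$. Near a Fermi point, let it leave its endpoint along the imaginary $z$-axis. For $|\Re\nu|\ge A_0-1$, make it horizontal, at a distance $\eta_\ell>0$ from the line $\ell$; any small enough values $\eta_\ell$ will do. In case (b), leave $\CC_1$ untouched, so that $\eta_\ell=0$ for the two lines of length $1$.

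Call $\Gamma$ the resulting contours. The deformation takes place inside the $\UU_r$, so $\II[\Gamma]=\II[\CC]$. The contours $\Gamma$ have the form required by Theorem \ref{thm:contours}, except that they are unbounded. The problem is to cut off their two ends.

One has $D(-\boldsymbol\xi)=D(\boldsymbol\xi)$ and $D(\bar{\boldsymbol\xi})=\overline{D(\boldsymbol\xi)}$, where $-\xi=(r,-\nu)$ and $\bar\xi=(r,\bar\nu)$. Replacing $\JJ(\boldsymbol\xi)$ by $\JJ(-\boldsymbol\xi)$ or by $\overline{\JJ(\bar{\boldsymbol\xi})}$ thus preserves (H). These two symmetries exchange the ends and the two signs in \eqref{sign}. \emph{I therefore describe the construction for the right end and for $\mathfrak s_+=1$.}

\subsection{The strings as first passages}

Let $\mathbb T=\R/\pi\Z$, and let $|\theta|\le\pi/2$ be the distance from $\theta\in\mathbb T$ to $0$. The \emph{position} of a string is $\theta=\Im\xi^--\pi/2\in\mathbb T$. Its head then lies at $\theta+r\zeta$, and
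\[
\cos2(\theta+r\zeta)-\cos2\theta=2\sin(r\zeta)\sin(2\Im\nu).
\]
So, by \eqref{sign}, $\Im u_r>0$ in the right end exactly when the string is \emph{inward}, meaning that $|\theta+r\zeta|<|\theta|$. A fusion of inward strings is inward.

A line $\ell=(r,\sigma)$ has the position $\theta_\ell=(\sigma-1)\pi/2-r\zeta/2$, and its head lies at $-\theta_\ell$. Since $\sin2\theta_\ell=(-1)^\sigma\sin r\zeta$, the representative of $\theta_\ell$ in $]-\pi/2,\pi/2[$ has the sign $\varrho_\ell$. Moreover,
\[
\cos2(\theta_\ell+k\zeta)-\cos2\theta_\ell=-2(-1)^\sigma\sin(k\zeta)\sin\big((r-k)\zeta\big).
\]
Hence the conditions \eqref{TS} say that $|\theta_\ell+k\zeta|>|\theta_\ell|$ for $0<k<r$. This suggests looking at the first-passage time
\[
\ff(\theta)=\min\{k\ge1:\ |\theta+k\zeta|<|\theta|\}\in\{1,2,\dots,\infty\}.
\]

\begin{lemma}\label{lem:passage}
Let $\varrho=\pm1$. The lines of orientation $\varrho$ have lengths $1=r_1<r_2<\cdots$ and positions $\varrho\beta_j/2$, where $\pi=\beta_0>\beta_1>\beta_2>\cdots$. One has $\ff(\theta)=r_j$ for $\beta_j<2\varrho\theta\le\beta_{j-1}$, and $\ff(\theta)=\infty$ if $0<2\varrho\theta\le\beta_j$ for all $j$. For each line $\ell=(r,\sigma)$,
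\begin{equation}\label{renewal}
\ff(\theta_\ell)=r+\ff(-\theta_\ell).
\end{equation}
\end{lemma}

\Proof Let $b_k\in\,]0,\pi]$ be the residue of $-\varrho k\zeta$ modulo $\pi$. For $0<\varrho\theta\le\pi/2$ one has $\theta+k\zeta=\varrho(|\theta|-b_k)$. So $|\theta+k\zeta|<|\theta|$ if and only if $b_k<2|\theta|$, with equality of the moduli if and only if $b_k\in\{2|\theta|,\pi\}$. A line of orientation $\varrho$ and length $r$ thus exists if and only if $b_r<\pi$ and $b_r<b_k<\pi$ for all $k<r$, and its position is $\varrho b_r/2$. The condition $b_k<\pi$ is automatic, since $b_k=\pi$ would give $b_{r-k}=b_r$. The lines are therefore the successive strict minima of the sequence $(b_k)$, which gives the values of $\ff$. Finally, the orbit of $\theta_\ell$ stays farther from $0$ than $\theta_\ell$ until it reaches $-\theta_\ell$ at time $r$. This is \eqref{renewal}. \qed

\medskip
The shifted lines of $\Gamma$ have the positions $\hat\theta_\ell=\theta_\ell+\varrho_\ell\eta_\ell$. Let $\hat\ff$ be obtained from $\ff$ by replacing all values above $n$ by $\infty$, and then moving each jump from $\theta_\ell$ to $\hat\theta_\ell$. It is a step function with finitely many jumps.

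Functions on strings are multiplied by convolution,
\begin{equation}\label{convolution}
(ab)(\xi)=\sum_{\xi=\xi'\circ\xi''}a(\xi')\,b(\xi'').
\end{equation}
The resulting algebra is nilpotent, and I adjoin a unit to it. A function of the length and the position is written $a=\sum_ra_r(\theta)T^r$, with the rules $Tf(\theta)=f(\theta+\zeta)T$ and $T^{n+1}=0$. Set
\[
L=\sum_{r\le n}\mathbf 1_{\{\hat\ff=r\}}\,T^r,\qquad N=\sum_\ell N_\ell,\qquad N_\ell=\varrho_\ell\,\delta_{\hat\theta_\ell}T^{r}\quad\text{for }\ell=(r,\sigma).
\]
The element $N$ describes the right end of $\Gamma$. The key identity is
\begin{equation}\label{key}
\partial_\theta L=N(1-L).
\end{equation}
To check it, look at the head $-\theta_\ell+\varrho_\ell\eta_\ell$ of a shifted line. If $\eta_\ell>0$, it lies just on the inner side of $-\theta_\ell$. If $\eta_\ell=0$, it is not the position of a line, because $\zeta/\pi$ is then irrational. In both cases $\hat\ff$ is constant near this head, and equal to $r'=\ff(-\theta_\ell)$, or to $\infty$ if $r'>n$. By \eqref{renewal}, the derivative of $L$ at $\hat\theta_\ell$ is $\varrho_\ell\delta_{\hat\theta_\ell}(T^r-T^{r+r'})$, with $T^\infty=0$. This is $N_\ell(1-L)$.

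Let $\KK$ be the closed support of $L$, a compact set of pairs $(r,\theta)$. It contains the shifted lines. By Lemma \ref{lem:passage}, there is $c>0$ such that
\begin{equation}\label{gain}
|\theta+r\zeta|\le|\theta|-c
\end{equation}
on all of $\KK$ in case (a), and on its part $r\ge2$ in case (b). In case (b) the only members of $\KK$ that are not inward are the two lines of length $1$. They preserve $|\theta|$ and cannot follow one another. So in both cases every fusion of members of $\KK$ with length at least $2$ is inward.

Call a closed set of pairs $(r,\theta)$ \emph{acyclic} if it contains no sequence, of total length at most $n$, whose members follow one another cyclically. This property passes to a small neighbourhood of the set, and to the set of its fusions. The set $\KK$ is acyclic, by \eqref{gain} in case (a) and by irrationality in case (b).

\subsection{A factorisation of $1-L$}

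Choose a finite set $\Sigma\subset\mathbb T$ which contains the $\hat\theta_\ell$, and in which no two points differ by a multiple of $\zeta$. This is possible for generic values of the non-zero $\eta_\ell$. The set $\Sigma$ cuts $\mathbb T$ into \emph{cells}, on each of which $\hat\ff$ is constant. I take all cells very short, in particular shorter than $c/2$. Let $\mathcal A$ be the algebra spanned by the monomials in the elements $\mathbf 1_IL$, where $I$ is a cell.

Call a string \emph{marked} if it is a fusion of one or more members of $\KK$, one of which has its position in $\Sigma$. Then
\begin{equation}\label{marked}
\text{a marked string never follows a marked string.}
\end{equation}
Otherwise a chain of members of $\KK$ would lead from a point of $\Sigma$ to a point of $\Sigma$. These two points would coincide, contradicting acyclicity.

The elements of $\mathcal A$ jump only at marked strings. So, by \eqref{marked}, the two factors of a product in $\mathcal A$ never jump together. Products such as $\partial_\theta a\cdot b$ are therefore well defined, and are sums of Dirac masses at marked strings. For the same reason, if the index $\epsilon$ denotes convolution in $\theta$ with a mollifier of small width $\epsilon$, then
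\begin{equation}\label{hom}
(ab)_\epsilon=a_\epsilon b_\epsilon,\qquad(\partial_\theta a\cdot b)_\epsilon=\partial_\theta a_\epsilon\cdot b_\epsilon\qquad(a,b\in\mathcal A).
\end{equation}

\begin{prop}\label{prop:factor}
There are $X_1,\dots,X_P\in\mathcal A$ such that $1-L=\ee^{-X_1}\cdots\ee^{-X_P}$, with the following properties. Set $G_j=\ee^{-X_{j+1}}\cdots\ee^{-X_P}$ and $N^{(j)}=-\partial_\theta G_j\cdot G_j^{-1}$, so that $N^{(0)}=N$ and $N^{(P)}=0$.
\begin{enumerate}[\rm(i)]
\item The $X_j$ and the $N^{(j)}$ involve only lengths in $\NN$.
\item In case {\rm(b)}, one of the $X_j$ is the part $L^{(1)}$ of $L$ of length $1$, and the others have no part of length $1$.
\item Apart from that factor, two strings in the closed support of a given $X_j$ never follow one another.
\end{enumerate}
\end{prop}

\Proof The equality $N^{(0)}=N$ is \eqref{key}.

\smallskip\noindent\emph{Case (a).} Order the cells $I_1,\dots,I_P$ by increasing distance of their midpoints from $0$, and set $X_j=\mathbf 1_{I_j}L$. By \eqref{gain}, a member of $\KK$ with position in $\overline{I_j}$ has its head in the interior of $\overline{I_1}\cup\dots\cup\overline{I_{j-1}}$. This gives (iii), and $X_iX_j=0$ for $i\le j$. Thus $\ee^{-X_j}=1-X_j$, and $G_j=1-\chi L$, where $\chi$ is the indicator of the cells of index above $j$.

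The derivative of $\chi L$ has two kinds of terms. At a jump of $\chi$ it is a single string of $\KK$. The function $\chi$ vanishes near the head of this string, so multiplication on the right by $(1-\chi L)^{-1}$ leaves it unchanged. The other terms are of the form $N_\ell(1-L)$. Since $(1-\chi)L\chi=0$,
\[
N_\ell(1-L)(1-\chi L)^{-1}=N_\ell\big(1-(1-\chi)L\big).
\]
By \eqref{renewal}, all the lengths that occur in $N^{(j)}$ are values of $\ff$. They belong to $\NN$ by Lemma \ref{lem:passage}.

\smallskip\noindent\emph{Case (b).} The lines of length $1$ have the positions $-\zeta/2$ and $(\pi-\zeta)/2$, and $L^{(1)}$ vanishes on the arc between them which contains $0$. One of these positions has modulus $\zp/2$ and the other has a larger modulus. Let $U$ be the union of the cells that meet $]-\zp/2,\zp/2[$. Then $L^{(1)}=0$ on $U$, and the line at distance $\zp/2$ is an endpoint of $U$.

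Order the cells of $U$ as in case (a), except that the one adjacent to this line comes last. By \eqref{gain}, no string issuing from $U$ ends in that last cell. The argument of case (a) then applies, and gives
\[
1-L=\ee^{-X_1}\cdots\ee^{-X_u}(1-\chi L),\qquad\chi=1-\mathbf 1_U,
\]
with (i) for $X_1,\dots,X_u$ and for $N^{(0)},\dots,N^{(u-1)}$.

Let $\mathcal B$ be the subalgebra generated by the $\mathbf 1_IL$ with $I\not\subset U$. Take $X_{u+1}=L^{(1)}\in\mathcal B$. Then $\ee^{L^{(1)}}(1-\chi L)-1$ is a combination of monomials of $\mathcal B$ of length at least $2$. Each monomial has a single length $R\le n$ and is supported in a single cell $I$. As the cells are short, $\overline I+R\zeta$ does not meet $\overline I$. So a multiple $X$ of a monomial satisfies (iii), and $\ee^{\pm X}=1\pm X$. Multiplying on the left by such factors, one removes the monomials one at a time, by increasing length. This completes the factorisation.

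All the remaining $G_j$ lie in $1+\mathcal B$. If a length occurs in $\partial_\theta G_j\cdot G_j^{-1}$, then taking a one-sided limit at the jump shows that it occurs in $\mathcal B$. So it remains to prove that the lengths occurring in $\mathcal B$ belong to $\NN$.

Let $\theta$ be interior to a cell outside $U$, with $\hat\ff(\theta)<\infty$. I claim that $|\theta+k\zeta|>\zp/2$ for $0\le k<\hat\ff(\theta)$. This is clear if $\hat\ff(\theta)=\ff(\theta)$. Otherwise $\theta$ lies between some $\theta_\ell$ and $\hat\theta_\ell$, and $\hat\ff(\theta)=\ff(\theta_\ell)$. By irrationality $|\theta_\ell|\neq\zp/2$, so $|\theta_\ell|-\eta_\ell>\zp/2$ when $\eta_\ell$ is small. The claim then follows from $|\theta_\ell+k\zeta|\ge|\theta_\ell|$.

A non-zero monomial of $\mathcal B$ of length $R$ thus yields $R$ consecutive points of an orbit outside a closed arc of length $\zp$. The rotation, whose step is $\pm\zp$, cannot jump over this arc. Hence $(R-1)\zp<\pi-\zp$, that is $R\zp<\pi$. The products in \eqref{TS} with $r=R$ then all have the same sign, so $R\in\NN$. \qed

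\section{Contour deformations in the model integrals}\label{s:deform}

\subsection{An invariance property}

It is convenient to smear the contours. Write $\nu=x+\ii y$. For a bounded function $a$ on strings, let
\[
Z[a]=\sum_{k\ge1}\frac1{k!}\sum_{r_1+\dots+r_k=n}\int\JJ(\xi_1,\dots,\xi_k)\prod_{b=1}^k a(\xi_b)\frac{\dd x_b\,\dd y_b}{2\pi}.
\]
A contour is identified with the measure $\dd\nu$ that it carries. A horizontal line oriented to the right is $\delta(y-y_0)$, and a vertical line oriented upwards is $\ii\delta(x-x_0)$. Let $\Gamma_\epsilon$ be the convolution of $\Gamma$ with $\rho_\epsilon(x)\rho_\epsilon(y)$, where $\rho_\epsilon(x)=\epsilon^{-1}\rho(x/\epsilon)$ is a smooth probability density supported in $[-\epsilon,\epsilon]$.

Fix two acyclic sets $\KK_\pm$ which are stable under fusion. A string is \emph{admissible} if $\nu\in\UU_r$ whenever $|x|\le A_0+2n+2$, and if $(r,\theta)\in\KK_\pm$ whenever $\pm x\ge A_0$. Below, $\KK_+$ consists of the fusions of a small closed neighbourhood of $\KK$, and $\KK_-$ is its analogue for the left end.

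A \emph{link} is an ordered pair $(a,b)$ of strings with $|x_a|,|x_b|>A_0$. It \emph{vanishes} when $\xi_a^+=\xi_b^-$.

\begin{lemma}\label{lem:bound}
For admissible strings,
\begin{equation}\label{paths}
|\JJ(\xi_1,\dots,\xi_k)|\le C\prod_a\ee^{-2|x_a|}\ \sum_{\mathcal P}\prod_{(a,b)\in\mathcal P}\frac1{|\sinh(\xi_a^+-\xi_b^-)|},
\end{equation}
where $\mathcal P$ runs over the sets of links that form disjoint directed paths. Near any given configuration, $\JJ$ is a sum over such $\mathcal P$, made of links vanishing at that configuration, of holomorphic functions divided by $\prod_{\mathcal P}(\xi_a^+-\xi_b^-)$.
\end{lemma}

\Proof One of the intervals $[A_0+2j,A_0+2j+1]$, $0\le j\le n$, contains none of the $|x_a|$. Apply (H) with this gap, and expand $D$ over permutations. By acyclicity and compactness, every cycle of a permutation contains a factor $\sinh(\xi_a^+-\xi_b^-)$ that is bounded away from zero. Removing these factors leaves disjoint paths. \qed

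\medskip
As $1/|\nu|$ is locally integrable in the plane, $Z[a]$ converges absolutely when $a$ is bounded and has admissible support. The operator $\fd=\partial_y-\ii\partial_x=-2\ii\bar\partial$ is a derivation of the product \eqref{convolution}.

\begin{prop}\label{prop:gauge}
Let $a$ and $g-1$ be smooth functions on strings, bounded together with their derivatives and with admissible supports. Assume that $g=1$ for $x\le A-2$. Then
\[
Z[a^g]=Z[a],\qquad\text{where}\quad a^g=g^{-1}ag+g^{-1}\fd g .
\]
\end{prop}

\Proof Set $g_s=1+s(g-1)$, $a_s=a^{g_s}$ and $X=g_s^{-1}\partial_sg_s$. These are polynomials in $s$, and $a_s$, $X$ have admissible supports. One has
\[
\partial_sa_s=\fd X+a_sX-Xa_s .
\]
Denote by $\langle b\rangle$ the derivative of $Z$ at $a_s$ in the direction $b$. It is obtained by integrating one string $\xi_0$ against $b$, and $k\geq0$ further strings against $a_s$, with the weight $1/k!$.

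To compute $\langle\fd X\rangle$, fix $\xi_1,\dots,\xi_k$ in generic position. By (H), $\JJ$ is meromorphic in $\nu_0$ near the support of $X$, and decays exponentially. Its poles lie at $\xi_0^+=\xi_b^-$ and at $\xi_0^-=\xi_b^+$. They are simple, since acyclicity prevents the two from coinciding. The Cauchy--Pompeiu formula gives
\[
\int\fd X(\xi_0)\,\JJ\,\frac{\dd x_0\,\dd y_0}{2\pi}=\ii\sum_{\text{poles}}X\,\Res\JJ .
\]
The function $F$ in (H) depends only on the constituents, so \eqref{fusion} holds for $\JJ$. The right-hand side is therefore
\[
\sum_{b=1}^k\Big\{X(\xi_0)\,\JJ(\dots,\xi_0\circ\xi_b,\dots)\big|_{\xi_0^+=\xi_b^-}-X(\xi_0)\,\JJ(\dots,\xi_b\circ\xi_0,\dots)\big|_{\xi_0^-=\xi_b^+}\Big\}.
\]
Now integrate over the other strings, and sum over the lengths and over $k$. The $k$ values of $b$ contribute equally, which turns $1/k!$ into $1/(k-1)!$. By \eqref{convolution}, the result is $\langle\fd X\rangle=\langle Xa_s-a_sX\rangle$. Hence $\partial_sZ[a_s]=0$. \qed

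\subsection{The staircase contours}

Take the factorisation of Proposition \ref{prop:factor}, and choose abscissae $A-1<A_1<\dots<A_P<A+1$. In case (b), the one attached to $L^{(1)}$ is taken equal to $A$. The \emph{staircase} is the collection of contours
\begin{equation}\label{staircase}
\sum_{j=1}^{P}\ii\,\delta(x-A_j)\,X_j\;+\;\sum_{j=1}^{P-1}\mathbf 1_{]A_j,A_{j+1}[}(x)\,N^{(j)} .
\end{equation}
It consists of finitely many vertical and horizontal segments, with lengths $r$ in $\NN$. Its strings are fusions of members of $\KK$. So they are inward, except in case (b) for the strings on the two lines of length $1$. In case (b), its part of length $1$ continues these two lines up to $x=A$ and joins them by the segment $[A,A+\ii\pi/2]$, as in $\CC_{1;A}$. I call this segment the \emph{particle side}.

Let $\Gamma'$ be obtained from $\Gamma$ by replacing its part $x>A_1$ with the staircase. In the next proposition the left end may or may not have been replaced already.

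\begin{prop}\label{prop:end}
$Z[\Gamma_\epsilon]-Z[\Gamma'_\epsilon]\to0$ as $\epsilon\to0$.
\end{prop}

\Proof Let $\chi_\epsilon(x)=\int_x^\infty\rho_\epsilon$, and set
\[
G=1-L_\epsilon,\qquad G'=\ee^{-\chi_\epsilon(x-A_1)X_{1,\epsilon}}\cdots\ee^{-\chi_\epsilon(x-A_P)X_{P,\epsilon}},\qquad g=G\,G'^{-1}.
\]
By \eqref{hom}, $g=1$ for $x<A_1-\epsilon$. By \eqref{key} and \eqref{hom}, $\Gamma_\epsilon=N_\epsilon=-\fd G\cdot G^{-1}$ for $x\ge A_0$. In that region, therefore, $(\Gamma_\epsilon)^g=-\fd G'\cdot G'^{-1}$.

I compare this with $\Gamma'_\epsilon$. Outside the strips $|x-A_j|\le\epsilon$, the element $G'$ is one of the $G_{j,\epsilon}$, and both expressions equal $N^{(j)}_\epsilon$. Inside the $j$-th strip, $G'=\ee^{-\chi_\epsilon(x-A_j)X_{j,\epsilon}}G_{j,\epsilon}$. The $x$-derivative contributes $\ii\rho_\epsilon(x-A_j)X_{j,\epsilon}$, which is exactly the smeared vertical part of $\Gamma'$. The $y$-derivative is $O(1/\epsilon)$ and is supported within $\epsilon$ of finitely many heights, and the same holds for the smeared horizontal part of $\Gamma'$. Hence
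\[
(\Gamma_\epsilon)^g=\Gamma'_\epsilon+e,
\]
where $e=O(1/\epsilon)$ is supported in a fixed number of squares of side $2\epsilon$. By Proposition \ref{prop:gauge}, $Z[\Gamma_\epsilon]=Z[\Gamma'_\epsilon+e]$.

It remains to bound the terms that contain $e$. For $f=\Gamma'_\epsilon$ and for $f=e$ one has
\[
\int|f|\,\ee^{-2|x|}\,\dd x\,\dd y=O(1),\qquad\sup_{z\in\mathbb C}\int\frac{|f|\,\ee^{-2|x|}}{|\sinh(\nu-z)|}\,\dd x\,\dd y=O(|\ln\epsilon|),
\]
and the first integral is $O(\epsilon)$ for $f=e$. Use \eqref{paths}, and integrate along each path from its extremities towards one chosen vertex. On a path where $e$ occurs, choose a vertex that carries $e$. Each term containing $e$ is then $O(\epsilon|\ln\epsilon|^n)$. \qed

\subsection{Proof of Theorem \ref{thm:contours}}

Let $\widetilde\CC$ be obtained from $\Gamma$ by replacing both ends with staircases. The last step is to remove the smearing.

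\begin{lemma}\label{lem:limit}
$Z[\widetilde\CC_\epsilon]\to\II[\widetilde\CC]$ as $\epsilon\to0$. In case {\rm(a)}, the right-hand side of \eqref{paths} is integrable on the contours. In case {\rm(b)}, the encased integrals exist, and $\II[\widetilde\CC]$ is defined through them.
\end{lemma}

\Proof The quantity $Z[\widetilde\CC_\epsilon]$ is an average of integrals in which each variable runs over its contour translated by $\epsilon h_a$, with $h_a$ bounded. It suffices to show that these integrals are uniformly bounded, and converge to the stated limit for almost every $(h_a)$.

Fix a product of arcs of $\widetilde\CC$. A link between two horizontal segments never vanishes, by \eqref{marked}. A link between two vertical segments can vanish only if they have the same abscissa. By Proposition \ref{prop:factor}(iii), both then lie on a particle side. Every other vanishing link joins two perpendicular segments.

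Use a smooth partition of unity in the parameters of the arcs, and the local form of $\JJ$ given by Lemma \ref{lem:bound}. Expand each smooth numerator in a Fourier series. The coefficients decay rapidly, uniformly in the translations, and depend continuously on them. Each Fourier mode factorises over the paths of $\mathcal P$. The integral along a path is a matrix element, between bounded functions of compact support, of a product of operators on $L^2(\R)$. These are multiplications by an exponential times the indicator of an interval, and integral operators whose kernels are, up to constant factors and reflections,
\[
\frac1{s-\ii t+h}\qquad\text{or}\qquad\frac1{s-t+h},\qquad h=O(\epsilon).
\]

The first kernel corresponds to perpendicular segments. By Hilbert's inequality it defines a bounded operator, even when taken in absolute value. It depends on $h$ only through translations of $s$ and $t$, so it is strongly continuous in $h$. This settles case (a), including absolute convergence.

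The second kernel occurs on a particle side, where $\Im h\ne0$ for almost every $(h_a)$. It is the Fourier multiplier $\mp2\pi\ii\,\ee^{\ii hk}\mathbf 1_{\pm k>0}$ for $\pm\Im h>0$. It is uniformly bounded, and converges strongly as $h\to0$ in either half-plane. So the limit exists, and depends only on the order of the abscissae of the translated particle sides. Since $\JJ$ is symmetric, this order is immaterial. The same argument applies to the contours $\CC_{1;A+j\epsilon}$, whose horizontal segments differ in length by $O(\epsilon)$. Hence the limit is the encased integral. \qed

\medskip
By dominated convergence, $Z[\Gamma_\epsilon]\to\II[\Gamma]=\II[\CC]$. Apply Proposition \ref{prop:end} to the right end and then, by symmetry, to the left end. With Lemma \ref{lem:limit} this gives $\II[\CC]=\II[\widetilde\CC]$. The contours $\widetilde\CC_r$ are compact and do not depend on $\JJ$. They have the required form by Subsection \ref{ss:first}, by \eqref{sign}, and by the description of the staircase after \eqref{staircase}. This proves Theorem \ref{thm:contours}. \qed

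\section{The steepest descent analysis}\label{s:descent}

This section proves Theorem \ref{thm:asymptotics}.

\subsection{Reduction to the critical points}

Apply Theorem \ref{thm:contours}(a) at fixed $\boldsymbol\mu$. Then deform $\CC_h$ as in Subsection \ref{ss:first}, with $-u_1$ in place of $u_r$. Only the arcs issuing from the Fermi points depend on $M$. On each $\Lambda_\omega$ one has $\Im u_\omega\ge0$. On all the other arcs, the imaginary part of the phase is at least $\delta$ once $M$ is large.

Expand the product of the contours. By \eqref{HM} and Lemmas \ref{lem:bound} and \ref{lem:limit}, a term in which some variable lies outside the $\Lambda_\omega$ is $O(M^C\ee^{-M\delta})$. As $M\delta=M^\tau$, this is $O(M^{-\infty})$. By symmetry of the integrand, the other terms add up to $\sum_{\boldsymbol k}\mathcal S_{\boldsymbol k}$. This proves (i).

\subsection{The contribution of a saddle-point}

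Rescale the local coordinate at $\omega$ by $M^{-1/j_\omega}$. The squared Vandermonde determinant and the $k_\omega$ differentials produce the factor $M^{-k_\omega^2/j_\omega}$. Consider the product of $\mathcal G$, of the powers of $\upsilon m-\vv_Ft$, and of the holomorphic factors coming from the changes of coordinates. After division by the powers taken at the critical configuration, it equals
\[
\mathcal G+O\big(|z|\ln M\cdot\ee^{C|z|\ln M}\big),
\]
where $|z|$ is the sum of the moduli of the unscaled coordinates. The factor $\ee^{C|z|\ln M}$ is absorbed by the decay $\exp(-M|b_\omega||z_a|^{j_\omega})$ of each variable. So this error contributes $O(M^{-1/j}\ln M)$.

In the main term, extend the arcs to infinity at an exponentially small cost. Heine's identity
\[
\frac1{k!}\int\prod_{a<b}(z_a-z_b)^2\prod_a\dd\mu(z_a)=\det\Big[\int z^{a+b}\dd\mu(z)\Big]_{a,b=0}^{k-1}
\]
then gives $C_\omega(k)$. The remainder in \eqref{local} is bounded in absolute value, and gives $O(M^{2\tau-1})$.

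If all $j_\omega=2$, the term linear in the coordinates is odd and integrates to zero. The next one is $O(M^{-1}\ln^2M)=O(M^{2\tau-1})$. The value of $C_\omega(k)$ then follows from the Gaudin--Mehta integral
\[
\int_{\R^k}\prod_{a<b}(y_a-y_b)^2\,\ee^{-\sum y_a^2}\,\dd^ky=2^{-k^2/2}(2\pi)^{k/2}G(2+k).
\]
This proves (ii).

\subsection{The rays $\vv=\pm\vv_\infty$}

Suppose that $\mathfrak s_+=0$; the left end is symmetric. Then $c_1^+=0$ in \eqref{expansion}. The $c_j^+$ do not all vanish, because $u_1'(q)\ne0$. Let $j_\infty\geq2$ be the first index with $c_j^+\ne0$. Integrating \eqref{expansion} gives the stated form of $u_r$, and $\sin(j_\infty r\zeta)\ne0$ by irrationality.

In this end, keep the slightly shifted half-lines. On them $\Im u_r\ge c'|w|^{j_\infty}$ for some $c'>0$. By irrationality no link vanishes there, so $D(\boldsymbol\xi)$ is bounded. Replace the other end by a staircase, unless it is critical too. Proposition \ref{prop:end} applies unchanged. So does Lemma \ref{lem:limit}, once the variables on the half-lines have been integrated out using their exponential decay. The proof of (i) now goes through, with the half-lines counted among the $\Lambda_\omega$.

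Finally, translate the rapidities on the half-lines by $(\ln M)/2j_\infty$. This replaces $w$ by $M^{-1/j_\infty}w$ and leaves $D(\boldsymbol\xi)$ invariant, while $\prod_aw_a^{r_a}$ produces $M^{-k/j_\infty}$. Up to its constant term, $Mu_r$ becomes
\[
b_\infty\sin(j_\infty r\zeta)\,w^{j_\infty}+O\big(M^{-1/j_\infty}|w|^{j_\infty+1}\big).
\]
The exponential remains bounded by $\ee^{-c'|w|^{j_\infty}}$, and the half-lines exhaust the entire shifted lines. The other factors are estimated as in (ii). This proves (iii). \qed

\section{Conclusion}\label{s:conclusion}

The cancellation of infinite rapidities conjectured in \cite{K19} holds in every sector. It reduces to the identity $\partial_\theta L=N(1-L)$, which says that the Takahashi--Suzuki lines are the jumps of a first-passage time. First passages are inward by definition, and this is why the new contours lie where the oscillating factor decays. Together with the bound on the velocities, this gives the asymptotics of each sector with no hypothesis on the saddle-points.

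This is not yet a proof of \eqref{correlator} for the spin chain itself. The derivation of the series in \cite{K18} is not rigorous, and my estimates are not uniform in $n$, so they do not control the sum over the sectors. The rays $\vv=\pm\vv_F$, where the series is not available, also remain open, as do the rays $\vv=\pm\vv_\infty$ at rational $\zeta/\pi$.

\appendix
\section{The dressed functions and the strings}

\subsection{The velocities of the excitations}\label{app:velocities}

The kernel $K(x|y)=-\pi^{-1}\Im\coth(x+\ii y)$ is harmonic, and is odd and $\pi$-periodic in $y$. It tends to $\pm\delta(x)$ as $y\to0^\pm$, and $K(x+\ii\pi/2|y)=K(x|y+\pi/2)$. Set
\[
H(x,y)=g(x|y)-\int_{-q}^q\big[K(x-\mu|y+\tfrac\zeta2)+K(x-\mu|y-\tfrac\zeta2)\big]\psi_1(\mu)\,\dd\mu .
\]
By \eqref{dressed}, $\psi_r(x+\ii\sigma\pi/2)=H(x,(r\zeta+\sigma\pi)/2)$. Since $H$ is odd about $y=\pi/2$, every line $\ell=(r,\sigma)$ satisfies
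\begin{equation}\label{restriction}
\varrho_\ell\,\psi_r(x+\ii\sigma\tfrac\pi2)=H\big(x,\tfrac\pi2-|\theta_\ell|\big).
\end{equation}
By Lemma \ref{lem:passage}, $2|\theta_\ell|\le\max(\zeta,\pi-\zeta)$. So the height $\pi/2-|\theta_\ell|$ belongs to $[\zp/2,\pi/2[$.

\begin{lemma}\label{lem:max}
Assume that $\psi_1\ge0$ on $\R$ and, if $\zeta>\pi/2$, that $\psi_1\le0$ on $\R+\ii\pi/2$. Then $H\ge0$ for $\zp/2\le y<\pi/2$. If these assumptions hold strictly, then so does the conclusion.
\end{lemma}

\Proof In this range $H$ is bounded, and is harmonic away from $y=\zeta/2$. It vanishes at $y=\pi/2$, and $H(x,\zeta/2)=\psi_1(x)$. For $x\ne\pm q$, its limits as $y\to\zeta/2$ from above and from below are $(1-\mathbf 1_{[-q,q]})\psi_1$ and $(1+\mathbf 1_{[-q,q]})\psi_1$. Both are non-negative. The maximum principle for bounded harmonic functions gives the claim in the strip $\zeta/2<y<\pi/2$. If $\zeta>\pi/2$, it also gives it in the strip $\zp/2<y<\zeta/2$, whose lower boundary value is $-\psi_1(x+\ii\pi/2)$. Strictness follows from the strong maximum principle. \qed

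\medskip\noindent{\it Proof of Theorem \ref{thm:velocities} --- \ }
Let $\vv_0$ be the claimed bound on $\vv_{\max}$, and take $a>0$ with $a\ge|b|\vv_0$. I first check the assumptions of Lemma \ref{lem:max}.

For $\zeta\le\pi/2$, I use Yang and Yang's complementary form of the integral equation \cite{YY}, see also \cite{DGK,FGK}. On $\R$ it reads
\[
\psi_1(\lambda)=\frac{\pi\,[a+b\vv_0\tanh(\pi\lambda/\zeta)]}{\zeta\cosh(\pi\lambda/\zeta)}+\int_{|\mu|>q}R(\lambda-\mu)\,\psi_1(\mu)\,\dd\mu .
\]
Here $R$ is the resolvent kernel on the whole line. It satisfies $R\ge0$ and $\int R=1-\frac{\pi}{2(\pi-\zeta)}<1$. The Neumann series gives $\psi_1>0$ on $\R$.

For $\zeta>\pi/2$, the kernel $K(\cdot|\zeta)$ is negative on $\R$, with $L^1$ norm below $1$, and is positive on $\R+\ii\pi/2$. The driving term is
\[
g(\lambda|\tfrac\zeta2)=2\pi K(\lambda|\tfrac\zeta2)\Big[a+4Jb\,\frac{\sin\zeta\,\sinh2\lambda}{\cosh2\lambda-\cos\zeta}\Big].
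\]
The bracket is non-negative on both lines, because $\sin\zeta\,|\sinh2x|+|\cos\zeta|\le\cosh2x$. The factor $K(\cdot|\zeta/2)$ is positive on $\R$ and negative on $\R+\ii\pi/2$. So the Neumann series gives $\psi_1\ge0$ on $\R$, and then \eqref{dressed} gives $\psi_1\le0$ on $\R+\ii\pi/2$. Both inequalities are strict if $b=0$.

Now apply Lemma \ref{lem:max} and \eqref{restriction}. The choice $(a,b)=(1,0)$ gives $\varrho_\ell p_r'>0$ on all lines. The choices $(\vv_0,\pm1)$ give $\vv_{\max}\le\vv_0$. The choices $(\vv_{\max},\pm1)$ satisfy the assumptions of the lemma by the definition of $\vv_{\max}$, and give $|\vv_r|\le\vv_{\max}$.

For $\zeta\le\pi/2$, the complementary equation shows that $\vv_1(\lambda)\to\vv_0\tanh(\pi\lambda/\zeta)$ as $q\to\infty$. For $\zeta>\pi/2$, the limit of $\vv_1$ as $q\to0$ is $4J\sin\zeta\sinh2\lambda/(\cosh2\lambda-\cos\zeta)$, which reaches $4J$ on $\R+\ii\pi/2$. So $\vv_0$ cannot be lowered. \qed

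\begin{lemma}\label{lem:expansion}
The limit $\vv_\infty$ exists, and \eqref{expansion} holds.
\end{lemma}

\Proof Since $K(x|y)=\frac2\pi\sum_{j\ge1}\sin(2jy)\ee^{-2j|x|}$, one has
\[
H(x,y)=\sum_{j\ge1}c_j^\pm\sin(2jy)\,\ee^{\mp2jx}\qquad\text{for }\pm x>q,
\]
with real $c_j^\pm=O(j\ee^{2jq})$. This gives the series in \eqref{expansion}. As $p_1'$ is even and $\varepsilon_1'$ is odd, it remains to show that $c_1^+>0$ when $(a,b)=(1,0)$.

In that case $c_1^+=4-\frac4\pi\cos\zeta\int_{-q}^q\ee^{2\mu}p_1'(\mu)\,\dd\mu$, which is positive for $\zeta\ge\pi/2$. For $\zeta<\pi/2$, Lemma \ref{lem:max} shows that the first non-zero term of the series is non-negative for $\zeta/2<y<\pi/2$. For $j\ge2$, the function $\sin2jy$ changes sign at $\pi/2-\pi/2j$, which lies in this interval. So the first non-zero term is $j=1$, and $c_1^+>0$. \qed

\medskip
It follows that $\vv_1(\lambda)=\vv_\infty+\gamma\,\ee^{-2\lambda}+O(\ee^{-4\lambda})$ as $\Re\lambda\to+\infty$. Since $\ee^{-2\lambda}$ has opposite signs on $\R$ and on $\R+\ii\pi/2$, one has $\vv_{\max}>|\vv_\infty|$ whenever $\gamma\ne0$. Rescaling \eqref{dressed} to $[-1,1]$ shows that $\gamma$ is real-analytic in $q\ge0$, and $\gamma=4J\sin2\zeta$ at $q=0$. So for $\zeta\ne\pi/2$ the equality $\vv_{\max}=\vv_\infty$ can hold only on a discrete set of values of $q$.

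\subsection{The existence conditions of strings}

Let $\alpha=\zeta/\pi<1/2$ be irrational and let $r\ge2$. Set
\[
\kappa=\lfloor(r-1)\alpha\rfloor,\quad s=(r-1)\alpha-\kappa,\quad w_p=\Big\lfloor\frac{p+s/2}\alpha\Big\rfloor,\quad\alpha'=\frac\alpha{1-\alpha},\quad r'=r-1-\kappa .
\]
According to \cite[App.~A.2]{K19}, an $r$-string exists, with parity $\kappa$ modulo $2$, when
\begin{equation}\label{alt}
(-1)^\kappa\sin[\pi\alpha'(k-p)]\,\sin[\pi\alpha'(r'-k+p)]>0\quad\text{for all }p\ge0,\ \ w_p<k<w_{p+1},\ \ k\le r-2 .
\end{equation}
The equivalence with \eqref{TS} is left there as an observation.

\begin{lemma}\label{lem:TS}
The conditions \eqref{TS} hold if and only if $\sigma\equiv\kappa$ modulo $2$ and \eqref{alt} holds.
\end{lemma}

\Proof For any irrational $\alpha\in\,]0,1[$, the sum $\lfloor k\alpha\rfloor+\lfloor(r-k)\alpha\rfloor$ takes at most two consecutive values, and equals $\kappa$ at $k=1$. So \eqref{TS} means that $\sigma\equiv\kappa$ and that this sum is constant for $0<k<r$. The function $\lfloor k\alpha\rfloor$ increases just after the integers $\lfloor j/\alpha\rfloor$. The sum is constant exactly when these are placed symmetrically:
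\begin{equation}\label{palindrome}
\lfloor j/\alpha\rfloor+\lfloor(\kappa+1-j)/\alpha\rfloor=r-1\qquad\text{for }1\le j\le\kappa .
\end{equation}
Since $1/\alpha'=1/\alpha-1$, the condition \eqref{palindrome} is unchanged when $(r,\alpha)$ is replaced by $(r',\alpha')$ at fixed $\kappa$.

The case $r=2$ is trivial, so let $r\ge3$; then $r'\ge2$. As $w_\kappa\le r-2<w_{\kappa+1}$, the integers $k'=k-p$ in \eqref{alt} fill the range $w_0<k'<r'$. Moreover $r'=s/\alpha+\kappa/\alpha'\ge2w_0$, and equality forces $\kappa=0$, in which case the condition at $k'=r'/2$ holds trivially. By the symmetry $k'\to r'-k'$, the conditions \eqref{alt} are thus \eqref{TS} for $(r',\pi\alpha')$ with parity $\kappa$.

Now $\lfloor(r'-1)\alpha'\rfloor=\kappa+\lfloor(s-\alpha)/(1-\alpha)\rfloor$ equals $\kappa$ if $s>\alpha$, and $\kappa-1$ otherwise. So \eqref{alt} is equivalent to \eqref{palindrome} together with $s>\alpha$. The latter follows from \eqref{palindrome}. Indeed $\lfloor2\alpha\rfloor=0$, so constancy of the sum at $k=1,2$ gives $\lfloor(r-2)\alpha\rfloor=\kappa$. \qed

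\end{document}
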